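\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Catalyst interactions that fix the whole history of dark energy and dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interactions between dark energy and dark matter whose rate depends on conserved baryons and radiation, acting as catalysts. First, for every Lipschitz interaction without an energy scale, we prove that all physical solutions converge to a critical point and that catalysts never destabilize a scaling attractor. Next, we ask when the composition of the Universe at every epoch, and not only its final state, can be independent of the initial dark densities. We prove that this requires both catalysts. Finally, we construct a family of interactions that achieves it, keeps the densities non-negative and has a globally attracting accelerated scaling solution. One member, with no small parameter, gives $0.687<\Omega_d<0.695$ today for an open set of initial data, in the limit of an early start.
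\end{abstract}
\maketitle

\section{Introduction}

Supernovae and the cosmic microwave background show that the expansion of the Universe is accelerating \cite{sn,planck}. In General Relativity this calls for dark energy, which now supplies about $69\%$ of the total density. A cosmological constant describes the data well, but it does not explain why its density is comparable to that of matter today. This coincidence problem also involves the baryons and the radiation \cite{triple}.

A common response is to couple dark energy to dark matter so that their ratio approaches a constant \cite{amendola,zimdahl}. Linear and nonlinear couplings have been studied in detail \cite{quartin,caldera,chimento,halder}, including couplings modelled on a reversible reaction \cite{escobal}. Van der Westhuizen, Abebe and Di Valentino \cite{west} give exact solutions, positivity conditions and asymptotic ratios for eight kernels. Guo, Yu and Ren \cite{guo} proposed that baryons and radiation may enter the transfer rate while remaining conserved, as a catalyst does. For three linear couplings they found the same locally stable accelerated scaling point. They left open how the catalysts affect the evolution towards it.

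Such an attractor fixes only the final state. That state contains no baryons, so we have not reached it \cite{tocchini,karwan}, and the time of arrival still depends on the initial data. Other mechanisms address the timing. In $k$-essence, matter--radiation equality triggers the acceleration \cite{kessence}, although the relevant basin of attraction was found to be small \cite{malquarti}. Structure formation has also been used as a trigger \cite{marra}. Separately, a scalar field that changes particle masses can relax the ratio of dark matter to baryons \cite{catena,hook}. We borrow the ideas of a trigger at equality and of a relaxed ratio from these works.

In this paper we extend the result of \cite{guo} to all scale-free Lipschitz couplings, and then go from attraction to a point to attraction to a whole history. We prove that the latter is impossible unless the rate depends on both baryons and radiation. In particular, it fails for all eight kernels of \cite{west}. It also fails for the three couplings of \cite{guo}. We then give couplings for which it holds. To our knowledge these are the first dark sector interactions shown to fix both $\rho_d/\rho_b$ and $\rho_m/\rho_b$ at every epoch, with conserved baryons and radiation and no new energy scale.

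Section II sets up the dynamical system and finds its late-time behavior. Sections III and IV treat each catalyst alone, and Section V treats the two together. Section VI gives our conclusions.

\section{Dynamical system for a general catalyst interaction}

We consider a flat FRW Universe containing dark energy, dark matter, baryons and radiation, with $3H^2=8\pi G(\rho_d+\rho_m+\rho_b+\rho_r)$ and
\begin{equation}
\dot\rho_d+3H(1+w_d)\rho_d=-Q,\qquad \dot\rho_m+3H\rho_m=Q,\qquad \rho_b\propto a^{-3},\qquad \rho_r\propto a^{-4}.
\end{equation}
Here $w_d<0$ is constant, and we write $s=-3w_d$. Throughout,
\begin{equation}
Q=H\,q(\rho_d,\rho_m,\rho_b,\rho_r),\label{class}
\end{equation}
where $q$ is Lipschitz for non-negative densities and homogeneous of degree one. Homogeneity means that $Q$ contains no energy scale. We call a solution \emph{physical} if $\rho_d,\rho_m\ge0$ and $\rho_b,\rho_r>0$ from its starting time onwards.

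We normalize $a$ so that $N=\ln a=\ln(\rho_b/\rho_r)$, and denote $d/dN$ by a prime. The fractions $(x,y,z,v)=(\Omega_d,\Omega_m,\Omega_b,\Omega_r)$ sum to one. With $u=q(x,y,z,v)$ they obey
\begin{equation}
x'=sx(1-x)-u+xv,\qquad y'=-sxy+u+yv,\qquad z'=-sxz+zv,\qquad v'=-sxv+v^2-v.\label{auto}
\end{equation}
We also use the ratios $D=\rho_d/\rho_b$, $M=\rho_m/\rho_b$ and $T=D+M$, which obey
\begin{equation}
D'=sD-q(D,M,1,e^{-N}),\qquad M'=q(D,M,1,e^{-N}),\qquad T'=sD.\label{ratio}
\end{equation}
Thus $T$ never decreases along a physical solution.

\subsection{The final state}

Without catalysts, Eq.~(\ref{auto}) reduces to $x'=f(x)$, where
\begin{equation}
f(x)=sx(1-x)-q(x,1-x,0,0).
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Every physical solution converges to a single point as $N\to\infty$. This point is either $(x_c,1-x_c,0,0)$ with $f(x_c)=0$, or a matter point $(0,1-z_c,z_c,0)$ with $z_c>0$. If $f$ changes from positive to negative at an isolated zero $x_c\in(0,1)$, then $(x_c,1-x_c,0,0)$ is asymptotically stable, however $q$ depends on the catalysts.}

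\medskip\noindent\emph{Proof.} Put $h=z+v$. Then $h'=-sxh-v(1-h)\le-sxh$. Hence $h$ decreases to a limit and $\int xh\,dN\le1/s$. Also $v=ze^{-N}\to0$. If the limit of $h$ is positive, then $x$ is integrable. Since $x'$ is bounded, $x\to0$, and we reach a matter point.

Now let $h\to0$. The Lipschitz condition gives $|x'-f(x)|\le Ch$ for a constant $C$. Suppose that $\liminf x<x_1<x_2<\limsup x$. Each level in $[x_1,x_2]$ is crossed in both directions at arbitrarily late times, so $f=0$ on this interval. Each passage from $x_1$ to $x_2$ then adds at least $x_1(x_2-x_1)/C$ to $\int xh\,dN$. There are infinitely many passages, which is a contradiction. So $x$ has a limit $x_c$, and $x'\to f(x_c)$ forces $f(x_c)=0$.

For stability, take small $\delta,\eta>0$ with $C\eta<|f(x_c\pm\delta)|$. The region $|x-x_c|\le\delta$, $h\le\eta$ is forward invariant, and it contains only one of the possible limits. $\square$

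\medskip
The stability need not be global. The three couplings of \cite{guo} have the form
\begin{equation}
q=\alpha(\rho_d+\rho_m)+\alpha_b\rho_b+\alpha_r\rho_r,\qquad \alpha_b,\alpha_r\in\{0,\alpha\}.\label{linear}
\end{equation}
For $0<\alpha<s/4$ the zeros of $f$ are $x_\pm=\frac12(1\pm\sqrt{1-4\alpha/s})$, and $x_+$ is the attractor. Using $\alpha=sx_+x_-$ in Eq.~(\ref{ratio}), we find
\begin{equation}
L'=sx_+L,\qquad L\equiv D-x_-T-\frac{\alpha_b}{sx_+}-\frac{\alpha_re^{-N}}{1+sx_+}.\label{L}
\end{equation}
The basin of $x_+$ among non-negative data is exactly $L>0$. Indeed, convergence to $x_+$ gives $L/T\to x_+-x_->0$. Conversely, $L>0$ keeps $D>0$ and $M'>0$, and $T'\ge sL$ makes $T$ grow at least like $e^{sx_+N}$. This excludes every other limit in Theorem 1. For the range $2/3<x_+<3/4$ selected in \cite{guo}, a solution can therefore reach the attractor only if $\rho_d>\rho_m/3$ at all times.

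\subsection{Universal histories}

We specify data $(D_i,M_i)$ at a time $N_i$ deep in the radiation era. The baryon density is the natural unit for these data, because $T$ can never have exceeded its present value of about $20$.

We say that a coupling has a \emph{universal history} if there are a non-empty open set of positive data and finite functions $D_*(N),M_*(N)$, with $D_*\not\equiv0$, such that the following holds. For every datum in the set, the solution is physical for all sufficiently early $N_i$, and
\begin{equation}
(D(N),M(N))\longrightarrow(D_*(N),M_*(N))\quad\text{as }N_i\to-\infty,\quad\text{for each fixed }N.
\end{equation}
This is a form of pullback attraction \cite{kloeden}. It means that the ratio $\rho_b/\rho_r$ alone determines all four density fractions.

The couplings (\ref{linear}) have no universal history in the range considered above. By Eq.~(\ref{L}), the difference in $L$ between two data is multiplied by $e^{sx_+(N-N_i)}$, which diverges as $N_i\to-\infty$.

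\section{Baryonic matter as the only catalyst}

Let $q=q(\rho_d,\rho_m,\rho_b)$. This includes all couplings (\ref{class}) with no catalyst. To describe states resembling the present one, let $\mathcal S$ be the set on which $D/(1+T)\ge x_0$ and $S_1\le1+T\le S_2$, for positive constants $x_0$ and $S_1<S_2$. Draw $(D_i,M_i)$ from any fixed probability distribution. Let $p(N_i)$ be the probability that the solution started at $N_i$ is physical and lies in $\mathcal S$ at the present time $N_0$.

\medskip\noindent\textbf{Theorem 2.} \emph{If $q$ does not depend on $\rho_r$, there is no universal history. Moreover,}
\begin{equation}
\int_{-\infty}^{N_0}p(N_i)\,dN_i\le\frac{\ln(S_2/S_1)}{sx_0}.\label{tuning}
\end{equation}

\noindent\emph{Proof.} The system (\ref{ratio}) is now autonomous, so the solution depends on time only through $N-N_i$. A finite limit as $N_i\to-\infty$ is therefore independent of $N$, and equals the late-time limit of $(D,M)$. Since $T'=sD$ and $T$ has a finite limit, $D_*=0$.

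Next, $[\ln(1+T)]'=sD/(1+T)$ is non-negative everywhere and at least $sx_0$ on $\mathcal S$. Each physical solution thus spends at most $\ln(S_2/S_1)/(sx_0)$ e-folds in $\mathcal S$. By autonomy and Fubini's theorem, the left side of Eq.~(\ref{tuning}) is the expected time that physical solutions spend in $\mathcal S$. $\square$

\medskip
For example, take $w_d=-1$, $x_0=0.6$, $S_1=17$ and $S_2=25$. Today this means roughly $\Omega_d\ge0.6$ and $0.04\le\Omega_b\le0.06$. The bound is then below $0.22$. Averaged over any $30$ e-folds of starting times, the probability of such a Universe is less than one percent, for every coupling in this class and every distribution of data.

\section{Radiation as the only catalyst}

Now let $q=q(\rho_d,\rho_m,\rho_r)$. The system (\ref{ratio}) is no longer autonomous, but it has a scaling symmetry.

\medskip\noindent\textbf{Theorem 3.} \emph{If $q$ does not depend on $\rho_b$, there is no universal history. If the physical solutions with datum $(D_i,M_i)$ have a limit with total $T_*(N)$, then for every $\ell>1$ those with datum $(\ell D_i,\ell M_i)$ have a limit with total at least $\ell T_*(N)$.}

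\medskip\noindent\emph{Proof.} Let $(D,M)(N)$ solve Eq.~(\ref{ratio}). By homogeneity, so does $\ell\,(D,M)(N+\ln\ell)$. The second solution takes the value $(\ell D_i,\ell M_i)$ at time $N_i-\ln\ell$. As $N_i\to-\infty$ its total tends to $\ell T_*(N+\ln\ell)$, which is at least $\ell T_*(N)$ because $T_*$ is non-decreasing. An open set of data contains such a pair for $\ell$ close to one. The two limits differ, since $T_*\ge T_i>0$. $\square$

\medskip
Radiation alone therefore cannot reduce an initial uncertainty in the size of the dark sector relative to the baryons.

\section{Baryonic matter and radiation together as catalysts}

We now write the interaction as a reversible reaction with non-negative rates:
\begin{equation}
Q=H(\Gamma_+\rho_d-\Gamma_-\rho_m),\qquad
\Gamma_+=g(\xi)+\lambda\Omega_r,\qquad
\Gamma_-=(\Omega_b\Omega_r)^n+\nu\left[1-\frac{\rho_d+\rho_m}{\mu\rho_b}\right]_+ .\label{model}
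\end{equation}
Here $\xi=\rho_d/(\rho_d+\rho_m)$ and $[X]_+=\max(X,0)$. The uncatalysed rate $g$ is any non-decreasing Lipschitz function on $[0,1]$ with $0\le g(0)<s$ and $g(1)>0$. A constant $g$ gives the familiar coupling $Q\propto H\rho_d$. We take $n\ge1$, $\mu,\nu>0$ and $\lambda>s+2\sqrt{s\nu}$. The last condition allows us to fix $k>0$ with
\begin{equation}
\lambda>s+k+s\nu/k.\label{cond}
\end{equation}

Each catalytic term has one task. The $\lambda$ term removes primordial dark energy during the radiation era. The $\nu$ term makes the dark sector grow until $T=\mu$. The term $(\Omega_b\Omega_r)^n$ creates a definite amount of dark energy near equality.

The coupling belongs to the class (\ref{class}). In particular, the $\nu$ term is Lipschitz because $\rho_d+\rho_m\le\mu\rho_b$ on its support. We have $f(x)=x[s(1-x)-g(x)]$, whose zeros are $0$ and one point $x_c\in(0,1)$. The catalytic parameters do not affect $x_c$.

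\medskip\noindent\textbf{Theorem 4.} \emph{Consider the coupling (\ref{model}) and any datum with $D_i,M_i\ge0$ and $T_i>0$.}

\emph{(a) The solution is physical and converges to $(x_c,1-x_c,0,0)$. This state is accelerated if $sx_c>1$.}

\emph{(b) For each $m\ge\mu$ there is exactly one physical solution $\mathcal H_m$, defined for all $N$, with $(D,M)\to(0,m)$ as $N\to-\infty$. As $N_i\to-\infty$, the solution with the given datum converges to $\mathcal H_m$ for some $m$ satisfying}
\begin{equation}
\max(\mu,T_i)\le m\le\max(\mu,\,T_i+sD_i/k).\label{m}
\end{equation}
\emph{At fixed $N$ the error is $O(e^{\gamma N_i})$, where $\gamma>0$ depends only on $s$ and the coupling. In particular, $\mathcal H_\mu$ is a universal history, and it attracts all data in}
\begin{equation}
W=\{D_i,M_i\ge0:\ 0<M_i+(1+s/k)D_i\le\mu\}.
\end{equation}

Since $T$ never decreases, no coupling can attract a datum with $T_i>\mu$ to a history that begins at $T=\mu$. The set $W$ exhausts the region $T_i<\mu$ as $k\to\infty$, which Eq.~(\ref{cond}) permits for large $\lambda$. In this sense the basin can be made as large as possible. Outside $W$ only the single number $m$ is remembered, so the dark energy is still determined by the early abundance of dark matter.

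\subsection{Proof of the late-time behavior}

We have $D'\ge0$ when $D=0$, and $M'\ge0$ when $M=0$. The rates are bounded. So the solution exists for all $N\ge N_i$ and is physical. Further,
\begin{equation}
\xi'=s\xi(1-\xi)-\Gamma_+\xi+\Gamma_-(1-\xi)\ge\xi\,[s(1-\xi)-g(\xi)-\lambda v].\label{xi}
\end{equation}
Since $\Gamma_->0$, we have $\xi>0$ for $N>N_i$. Since $v\to0$, at late times $\xi'>0$ whenever $0<\xi\le x_c/2$. So $\xi$ stays away from zero, and $T'=s\xi T$ gives $T\to\infty$. Hence $z\to0$, and $x=\xi(1-z-v)$ stays away from zero. Theorem 1 now gives $x\to x_c$. The total equation of state tends to $-sx_c/3$, which proves (a).

\subsection{Proof of the convergence to one history}

Put $\theta=e^N$, so that $v=[1+(1+T)\theta]^{-1}$ and $\sigma\equiv(zv)^n=(\theta v^2)^n$. The equations are
\begin{equation}
T'=sD,\qquad D'=(s-g-\lambda v)D+\sigma M+\nu[1-T/\mu]_+M.\label{sys}
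\end{equation}
We call the autonomous system obtained by setting $\theta=0$ the \emph{frozen} system. Below, $C$ denotes constants that may depend on the datum and the coupling, but not on the starting time.

\medskip\noindent\emph{Step 1: bounds in the radiation era.} Let $P=T+sD/k$ and $\bar P=\max(\mu,P_i)$. By Eq.~(\ref{cond}) we can choose $N_1\le0$ such that $(s/k)e^{N_1}\le1/2$ and
\[
\lambda v\ge s+k+s\nu/k\qquad\text{whenever }N\le N_1\text{ and }T\le2\bar P.
\]
We work on $[N_i,N_1]$, where $\sigma\le\theta$. The last term in Eq.~(\ref{sys}) is at most $\nu[\mu-T]_+$. When $P\ge\mu$ we have $[\mu-T]_+\le sD/k$, and therefore
\[
P'\le\frac sk\left[(k+s+s\nu/k-\lambda v)D+\sigma M\right]\le\frac sk\,\theta P.
\]
Hence $P\le e^{1/2}\bar P$, and the assumption $T\le2\bar P$ persists up to $N_1$. In the frozen system $P\le\bar P$ for all time.

For a lower bound, let $K=\lambda+g(1)$ and $U=T+sD/K$. Using $\Gamma_+\le K$ and $T\le U\le(1+s/K)T$, we get
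\[
U'\ge\frac sK\left(sD+\nu[1-T/\mu]_+M\right)\ge cU[1-U/\mu]_+,\qquad c=\frac{s\min(s,\nu)}{K+s}.
\]
This logistic inequality gives $[\mu-U]_+\le(\mu^2/T_i)e^{-c(N-N_i)}$. Since $[\mu-T]_+\le[\mu-U]_++sD/K$ and $K>k$, it follows that
\[
D'\le-kD+C\theta+Ce^{-c(N-N_i)}.
\]
With $\beta=\frac12\min(c,k)$, integration yields
\begin{equation}
\varepsilon\equiv D+[\mu-T]_++\theta\le C\left(\theta+e^{-\beta(N-N_i)}\right).\label{eps}
\end{equation}
So $\int_{N_i}^{N_1}\varepsilon\,dN\le C$.

For the frozen system, Eq.~(\ref{eps}) holds for all $N\ge N_i$. As $T'=sD$, the frozen solution lies within $Ce^{-\beta(N-N_i)}$ of a point $(D,T)=(0,m)$. The number $m$ depends only on the datum. It satisfies Eq.~(\ref{m}), because $T$ increases, $[\mu-T]_+\to0$ and $P\le\bar P$.

\medskip\noindent\emph{Step 2: differences are not amplified.} Rewrite the equation for $D$ as
\begin{align*}
D'&=-(\lambda-s)D-Dg(D/T)+\nu[\mu-T]_++E,\\
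E&=\lambda(1-v)D+\sigma M-\frac\nu\mu[\mu-T]_+\left([\mu-T]_++D\right).
\end{align*}
Consider two solutions on which $T$ is bounded above and away from zero. Let $\delta$ denote their difference, let $\|\delta\|=\max(|\delta T|,|\delta P|)$, and let $\varepsilon$ now be the sum of its two values.

Extend $g$ by a constant beyond $\xi=1$. The function $Dg(D/T)$ is non-decreasing in $D$, and its Lipschitz constant in $T$ is $O(D)$. Also $\delta[\mu-T]_+=-\chi\,\delta T$ for some $\chi\in[0,1]$. Finally $|\delta E|\le C\varepsilon\|\delta\|$, because $1-v$, $\sigma$ and their $T$-derivatives are $O(\theta)$, while the last term of $E$ is quadratic in $D$ and $[\mu-T]_+$. Hence
\[
\delta D'=-A\,\delta D-\nu\chi\,\delta T+r,\qquad A(N)\ge\lambda-s,\qquad |r|\le C\varepsilon\|\delta\|.
\]
In terms of $T$ and $P$ this reads
\begin{align*}
\delta T'&=-k\,\delta T+k\,\delta P,\\
\delta P'&=-(A-k)\,\delta P+(A-k-s\nu\chi/k)\,\delta T+sr/k.
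\end{align*}
By Eq.~(\ref{cond}), the coefficient of $\delta T$ in the second line lies between $0$ and $A-k$. So only $r$ can increase the larger of $|\delta T|$ and $|\delta P|$, and $\|\delta\|'\le s|r|/k$ almost everywhere. Since $\int\varepsilon\,dN\le C$, Gronwall's inequality gives
\begin{equation}
\|\delta(N)\|\le C\|\delta(N_2)\|\qquad(N_2\le N\le N_1),\label{gron}
\end{equation}
provided both solutions have started by $N_2$.

If one of the two solutions is frozen, $r$ acquires an extra term bounded by $Ce^N$. The same argument then shows that the true and frozen solutions with the same datum and starting time differ by at most $Ce^N$. Therefore the true solution satisfies
\begin{equation}
D+|T-m|\le C\left(e^N+e^{-\beta(N-N_i)}\right)\qquad(N_i\le N\le N_1).\label{close}
\end{equation}

\medskip\noindent\emph{Step 3: the limit.} Start the same datum at two times $\tilde N_i\le N_i\le2N_1$. By Eq.~(\ref{close}), at $N_2=N_i/2$ the two solutions differ by at most $Ce^{\gamma N_i}$, where $\gamma=\frac12\min(1,\beta)$. Equation (\ref{gron}) carries this bound to $N_1$, and Lipschitz dependence carries it to any fixed later time. So the solutions converge locally uniformly, at the stated rate, to a physical solution defined for all $N$. By Eq.~(\ref{close}) this solution tends to $(0,m)$ in the past. Every $m\ge\mu$ occurs, as the datum $(0,m)$ shows.

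For uniqueness, take any physical solution with past limit $(0,m)$. It has $T\ge m\ge\mu$, so at early times
\begin{equation}
D'\le-kD+Ce^{nN}.\label{past}
\end{equation}
As $D$ is bounded in the past, $D=O(e^{nN})$. Hence $\varepsilon$ is integrable at $-\infty$, and Eq.~(\ref{gron}) applies to any two such solutions. Letting $N_2\to-\infty$ shows that they coincide. This proves (b). $\square$

\subsection{The present composition}

It remains to see whether the universal history can resemble ours without a small parameter. We choose
\begin{equation}
w_d=-1,\qquad \lambda=n=6,\qquad \nu=\tfrac12,\qquad \mu=5.4,\label{values}
\end{equation}
and any admissible $g$ that vanishes for $\xi\le0.73$. For example, $g=12[\xi-3/4]_+$ gives the accelerated attractor $x_c=0.8$. Condition (\ref{cond}) holds with $k=2$, so $W$ is the set $0<M_i+2.5D_i\le5.4$. It contains the datum $\rho_d=\rho_m=\rho_b$, as well as data with no dark energy or with no dark matter.

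Put $S=1+\mu=6.4$ and $\tau=Se^N$. Equality occurs at $\tau\simeq1$, and we take $\tau=3400$ today \cite{planck}.

\medskip\noindent\textbf{Theorem 5.} \emph{For these parameters, the history $\mathcal H_\mu$ has $\Omega_d\le3\times10^{-8}\tau^3$ and $5.399<\rho_m/\rho_b<5.42$ for all $\tau\le3400$. At $\tau=3400$ it obeys the bounds in Table I.}

\begin{table}[h]
\begin{tabular}{|c||c|c|c|}
\hline
 & $\Omega_d$ & $\Omega_m$ & $\Omega_b$\\\hline\hline
Bounds for $\mathcal H_\mu$ & $(0.687,\ 0.695)$ & $(0.257,\ 0.265)$ & $(0.0476,\ 0.0488)$\\\hline
Planck, $\Lambda$CDM \cite{planck} & $0.685\pm0.007$ & $\simeq0.264$ & $\simeq0.049$\\\hline
\end{tabular}
\caption{Present density fractions for the coupling (\ref{model}) with the parameters (\ref{values}).}
\end{table}

\noindent\emph{Proof.} On $\mathcal H_\mu$ we have $T\ge\mu$, so the $\nu$ term vanishes. We work until $\tau=3400$ or $\xi=0.73$, whichever comes first, so that $g=0$. Then
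\[
D'=(3-6v)D+\sigma M,\qquad M'=6vD-\sigma M.
\]
Define $\bar v=(1+\tau)^{-1}$ and $\bar\sigma=S^{-6}\tau^6(1+\tau)^{-12}$. Then $v\le\bar v$ and $\sigma=\bar\sigma(v/\bar v)^{12}$.

Equation (\ref{past}) gives $D=O(\tau^6)$ in the past, and Eq.~(\ref{xi}) gives $\xi'\le3\xi+\bar\sigma$. Hence $\xi\le S^{-6}B(3,9)\tau^3$, where $B$ is Euler's beta function and $B(3,9)=1/495$. Set $\epsilon_0=3\times10^{-8}$. Using $(\ln T)'=3\xi$ and $1-v/\bar v=(T-\mu)\theta v\le1-\mu/T\le\ln(T/\mu)$, we obtain
\begin{equation}
\Omega_d\le\xi\le\epsilon_0\tau^3,\qquad \ln(T/\mu)\le\epsilon_0\tau^3,\qquad 0\le1-v/\bar v\le\min(1,\epsilon_0\tau^3).\label{rough}
\end{equation}

Now put $Y=D\tau^3(1+\tau)^{-6}$, which vanishes in the past. It obeys the exact equation
\begin{equation}
Y'=6(\bar v-v)Y+Y_0F\omega,\qquad Y_0=\frac{\mu B(9,9)}{S^6},\qquad F=\frac M\mu\Big(\frac v{\bar v}\Big)^{12},\qquad \omega=\frac{\tau^9}{B(9,9)(1+\tau)^{18}},\label{Y}
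\end{equation}
with $B(9,9)=1/218790$. The weight $\omega$ satisfies
\[
\int_{-\infty}^{\infty}\omega\,dN=1,\qquad \int_{-\infty}^{\infty}\tau^3\omega\,dN=\frac{B(12,6)}{B(9,9)}<3,\qquad \int_{\tau>20}\omega\,dN\le\frac{218790}{9\cdot20^9}<5\times10^{-8}.
\]
By Eq.~(\ref{rough}) and $M=(1-\xi)T$, we have $F\ge1-13\epsilon_0\tau^3$. For $\tau\le20$ we have $F\le T/\mu<1.0003$. For $\tau\ge20$, the inequality $T\theta v\le1$ gives $F\le S(1+1/\tau)/\mu<2$. Finally,
\[
0\le6\int(\bar v-v)\,dN\le6\int_0^\infty\min(1,\epsilon_0\tau^3)\frac{d\tau}{\tau^2}=9\epsilon_0^{1/3}<0.028.
\]
Integrating Eq.~(\ref{Y}) with these bounds gives
\begin{equation}
1-2\times10^{-6}<\frac{D}{Y_0\tau^3(1+1/\tau)^6}<1.029\qquad(\tau\ge20).\label{sharp}
\end{equation}
Since $3400^3Y_0=14.116\ldots$, we have $D<14.56$ throughout.

For the dark matter, $M'\ge-\bar\sigma M$ gives $M\ge\mu\exp[-S^{-6}B(6,6)]>5.399$. Up to $\tau=20$ we have $M\le T<5.402$. By Eq.~(\ref{sharp}), the later increase of $M$ is at most
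\[
6\int\bar vD\,dN\le3\,(1.029)(1.05)^5\,Y_0\,3400^2<0.017.
\]
So $M<5.42$. Also $\xi<14.56/(14.56+5.399)<0.73$, so the estimates do extend to $\tau=3400$. There $14.11<D<14.56$. Dividing $D$, $M$ and $1$ by $D+M+1+S/3400$ gives Table I. $\square$

\medskip
For $1\ll\tau\le3400$, Eq.~(\ref{sharp}) says that
\begin{equation}
\rho_d\simeq\frac{\mu}{218790\,(1+\mu)^3}\,\frac{\rho_b^4}{\rho_r^3}.\label{Lambda}
\end{equation}
The right side is constant in time. The catalysts thus leave behind an effective cosmological constant whose scale is set by their own abundances.

We chose $\mu$ and the integer $6$ to match observation, so Table I is not an independent prediction. Its significance is that constants of moderate size replace the tuning of initial data. Taking $n=7$ instead would change the factor $S^{-6}B(9,9)$ in the leading term to $S^{-7}B(10,10)$. This is about $27$ times smaller, which corresponds to a delay by a factor of three in the scale factor.

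The state in Table I lies in the interior of the set $\mathcal S$ used in the example of Section III. For every distribution of data on $W$, Theorems 4 and 5 and dominated convergence give $p(N_i)\to1$ as $N_i\to-\infty$. Without radiation as a catalyst, the integral of $p$ over all starting times is below $0.22$.

\section{Conclusions}

We have studied all scale-free Lipschitz interactions of catalyst type. Every physical solution converges, and a stable scaling point survives the addition of any catalyst. This extends the three cases of \cite{guo}, whose exact basins we have also found.

The catalysts matter for the history that precedes the final state. Neither baryons nor radiation alone can make that history independent of the initial dark densities, but the two together can. The couplings (\ref{model}) keep the densities non-negative, drive every solution with a non-empty dark sector to one scaling point, and attract an explicit set of data to one history. This holds for an open range of parameters, and for the values (\ref{values}) the history reproduces the present composition.

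These results concern the homogeneous background, with $\rho_b\propto a^{-3}$ and $\rho_r\propto a^{-4}$. The coupling is phenomenological, and the baryon abundance remains an input. We have not given a microscopic derivation or studied perturbations. Their behavior depends on the covariant form of the transfer and is unstable in some interacting fluid models \cite{valiviita}, so it must be examined before a full comparison with data.

\end{document}
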